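\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}

\begin{document}

\title[Jacobian syzygies over number fields]
{Jacobian syzygies of low degree for line arrangements over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A:f=0$ be an arrangement of $d$ lines with maximal multiplicity $m$.
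The least degree of a Jacobian syzygy of $f$ is either $d-m$ or at least
$d/3$, and over $\C$ the constant $1/3$ is optimal. We prove that the
optimal asymptotic constant is $1/2$ when the lines are defined over a fixed
number field and have height polynomial in $d$. In this class, every large
free arrangement with exponents $d_2\geq(1+\epsilon)d_1$ is therefore
supersolvable, satisfies Terao's conjecture and has aspherical complement.
We also show that a foliation of degree $r$ has at most $(2+o(1))r$ invariant
lines of this kind.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A:f=0$ be an arrangement of $d$ lines in the complex projective plane,
and let $m=m(\A)$ be the largest number of its lines through one point. Write
$mdr(f)$ for the least degree of a nonzero triple of forms $(a,b,c)$ with
$af_x+bf_y+cf_z=0$. This number and the total Tjurina number $\tau(\A)$ decide
whether $\A$ is free. If it is, its exponents satisfy $d_1=mdr(f)\leq d_2$ and
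$d_1+d_2=d-1$. Terao's conjecture, that freeness depends only on the
intersection lattice, is thus a question about syzygies of degree less than
$d/2$. It is known for $d\leq20$, see \cite{AS}.

One would like to know where such syzygies come from. Dimca constructed a
syzygy of degree $d-m$ from a point of multiplicity $m$, and proved in
\cite[Theorem 1.2]{D} that
\begin{equation}\label{eqD}
mdr(f)=d-m\qquad\text{or}\qquad mdr(f)\geq m-1.
\end{equation}
A foliation of degree $r\geq1$ has at most $3r$ invariant lines, see
\cite{AGL}, \cite{P}, so $m-1$ may be replaced here by $d/3$. The range between
$d/3$ and $d/2$ is poorly understood. Our main result says that under an
arithmetic hypothesis Dimca's construction accounts for all of this range,
apart from $o(d)$ values at the top.

Let $K\subset\C$ be a number field. A line has {\it height at most $B$ over
$K$} if it has an equation with coefficients in $\OO_K$, all of whose
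conjugates have absolute value at most $B$.

\begin{thm}\label{main}
Fix a number field $K$ and real numbers $C,\epsilon>0$. There is a $d_0$ with
the following property. If $\A:f=0$ consists of $d\geq d_0$ lines of height at
most $d^C$ over $K$, then
$$mdr(f)=d-m(\A)\qquad\text{or}\qquad
mdr(f)>\Big(\frac12-\epsilon\Big)d.$$
\end{thm}

Nothing is assumed about the multiplicities or the position of the lines.

\begin{ex}\label{exsharp}
(i) The constant $1/2$ is optimal for every $K$. The Catalan arrangement
$$z\prod_{|j|\leq k}(x-jz)(y-jz)(x+y-jz)=0$$
has $d=6k+4$ and $m=2k+2$, and is free with exponents $(3k+1,3k+2)$, see
\cite{ER}.

(ii) The field cannot be allowed to vary freely. For $k\geq3$ the arrangement
$(x^k-y^k)(y^k-z^k)(z^k-x^k)=0$ has height $1$ over the $k$-th cyclotomic field,
with $d=3k$, $m=k$ and $mdr(f)=k+1$.
\end{ex}

\begin{cor}\label{corT}
Let $\A$ be as in Theorem \ref{main}, with $d_0$ large enough, and assume that
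$mdr(f)\leq(\frac12-\epsilon)d$.
\begin{enumerate}
\item Every complex line arrangement $g=0$ with the intersection lattice of
$\A$ has $mdr(g)=mdr(f)$.
\item If $\A$ is free, then it is supersolvable. Hence Terao's conjecture holds
for $\A$, and the complement of $\A$ is a $K(\pi,1)$-space.
\end{enumerate}
\end{cor}

The second arrangement in (1) is subject to no arithmetic condition. Some
condition on the first one is needed. Anghel, Anghel and Stan
\cite[Theorem 1.2]{AAS} disproved the generalized Terao conjecture by pairs with
the same lattice and different minimal degrees, and these include pairs with
$d=9k+3$ and $mdr(f)=4k+1$ for all $k\geq2$.

The next consequence concerns the number of invariant lines of a polynomial
vector field. This problem is studied in \cite{AGL}, where the lower and upper
bounds for real lines grow like $2r$ and $3r$.

\begin{cor}\label{corF}
Fix $K$, $C$ and $\epsilon$. For $r$ large, a foliation of degree $r$ on $\PP^2$
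has at most $(2+\epsilon)r$ invariant lines of height at most $r^C$ over $K$.
\end{cor}

\begin{rk}
These results do not settle Terao's conjecture, even over $\mathbb Q$. They say
nothing about exponents with $d_2-d_1=o(d)$. We also do not know whether the
bound on the height can be dropped; the proof uses it in an essential way.
\end{rk}

The idea of the proof is to reduce a syzygy of degree $r$ modulo a prime $p$
close to $d/2$ and to compare it with the Frobenius derivation. If the lines stay
distinct, this gives $d\leq r+p+1$. In general they do not, and the main task is
to control the collisions. We show that, away from large pencils, nearly all
concurrences come from $d^{o(1)}$ linear equations between the coefficient
vectors of the lines. This leaves two cases. Either almost all the lines fall
into few parallel classes, and a Wronskian gives the bound. Or collisions occur
only inside pencils, and then each of them lowers the degree of the reduced
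syzygy by one.

Several tools are borrowed. The Frobenius derivation was applied to freeness by
Ziegler \cite{Z}, Yoshinaga \cite{Y} and Tsujie \cite{T}. Lemma \ref{lemW} is a
form of an inequality of Abe \cite{A}. The use of congruences and Siegel's lemma
in Section \ref{secL} follows the approach of Helfgott and Venkatesh \cite{HV} and
Walsh \cite{W} to ill-distributed sets. Section \ref{secC} rests on the theory of
Elekes and Szab\'o \cite{ES}, \cite{RSZ}. For recent work on the structure of point
sets with quadratically many collinear triples, not used here, see \cite{CT}.

\section{Jacobian syzygies and invariant lines}

We describe a foliation of degree $r$ by a nonzero triple
$\omega=(\omega_1,\omega_2,\omega_3)$ of forms of degree $r+1$ such that
$\mathbf x\cdot\omega=0$, where $\mathbf x=(x,y,z)$. We allow the $\omega_i$ to
have a common factor, and call $\omega$ {\it primitive} when they have none.
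A line $H:\alpha\cdot\mathbf x=0$ is {\it invariant} if $\omega$ is a multiple of
the vector $\alpha$ at every point of $H$. These notions make sense over any
field. A line through a point $O$ is invariant if and only if its equation
divides $O\cdot\omega$.

A Jacobian syzygy $\theta=(a,b,c)$ of degree $r$ gives a foliation
$\omega=\mathbf x\times\theta$ for which all the lines of $\A$ are invariant.
Conversely, such a foliation of degree $r$ gives a nonzero syzygy of degree $r$,
after correcting $\theta$ by a multiple of $\mathbf x$.

Assume that $\omega$ is primitive and that the lines of $\A$ are invariant. On
$H\in\A$ we have $\omega=h\alpha$ for a nonzero binary form $h$ of degree $r+1$,
which vanishes wherever $H$ meets another line of $\A$. So the number $n(H)$ of
intersection points on $H$ satisfies
\begin{equation}\label{eqn}
n(H)\leq r+1.
\end{equation}

\begin{lem}\label{lemW}
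Suppose that a complex foliation of degree $r$ has $W$ invariant lines which, in
some affine chart, form $n$ parallel classes of size at most $m$. Then
$r+1\geq\min\{W-m,(W-n)/2\}$.
\end{lem}

\proof
In this chart the foliation is given by a polynomial vector field of degree
$s\leq r+1$. Let $(P,Q)$ be its homogeneous part of degree $s$. If the $i$-th class
consists of $w_i$ level sets of the linear form $\alpha_i$, then
$\alpha_i^{w_i}$ divides $\alpha_i(P,Q)$. Write $(P,Q)=g\,(P',Q')$ with $P',Q'$
coprime of degree $s'$, and let $e_i$ be the multiplicity of $\alpha_i$ in $g$.

If $s'=0$, then $\alpha_i(P',Q')\neq0$ for all $i$ but at most one, so
$s\geq W-m$. Otherwise the Jacobian determinant of $(P',Q')$ is nonzero, has degree
$2s'-2$, and vanishes to order at least $w_i-e_i-1$ along $\alpha_i=0$. Hence
$2s\geq W-n$.
\endproof

\begin{lem}\label{lemD}
Let $\omega$ be a primitive foliation of degree $r$ over any field. Suppose that
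$O\cdot\omega$ is divisible by the square of the equation of a line $H$ through
$O$. Then at most $r+1$ invariant lines miss $O$.
\end{lem}

\proof
Take $O=(0:1:0)$ and $H:x=0$, so that $x^2$ divides $\omega_2$. Then
$\omega_3|_H=0$, and hence $\omega_1|_H\neq0$. For a point $Q=(0:q:1)$ of $H$ the
relation $\mathbf x\cdot\omega=0$ gives
$$z\,\frac{Q\cdot\omega}{x}=-\omega_1-(y-qz)\frac{\omega_2}{x}.$$
If $j$ invariant lines other than $H$ pass through $Q$, their equations divide the
left side. Setting $x=0$ shows that $(y-qz)^j$ divides $\omega_1|_H$. Now sum over
$Q$.
\endproof

\begin{prop}\label{propF}
Let $\omega$ be a foliation of degree $r$ over $K$, and let $\fp$ be a prime of
$K$ with residue field $\F_p$, where $p>r$. Let $X,Y_1,\dots,Y_t$ be disjoint finite
sets of invariant lines over $K$, the lines in $Y_i$ passing through a point
$O_i\in\PP^2(K)$. Assume that $|X|>r+1$ and that, modulo $\fp$,
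\begin{enumerate}
\item the lines in $X$ are distinct and miss all the points $O_i$;
\item the lines in $Y_i$ miss $O_j$ for $j\neq i$.
\end{enumerate}
Then $|X|+\sum_i|Y_i|\leq r+p+1$.
\end{prop}

\proof
Scale $\omega$, the points and the equations of the lines so that they are
$\fp$-integral with nonzero reduction. Write the reduction of $\omega$ as
$g\,\omega_0$, with $\omega_0$ primitive of degree $r_0=r-\deg g$. Put
$\mathbf x^{(p)}=(x^p,y^p,z^p)$ and $\Phi=\mathbf x^{(p)}\cdot\omega_0$.

The components of $\mathbf x\times\mathbf x^{(p)}$ are coprime of degree
$p+1>r_0+1$, so $\omega_0$ is not proportional to this vector. Therefore
$\Phi\neq0$. Also $\Phi$ vanishes on every $\omega_0$-invariant line defined over
$\F_p$, because Frobenius maps such a line to itself.

Let $H$ be the reduction of exactly $w\geq1$ of the given lines, and let $e$ be its
multiplicity in $g$. As $\deg(g\Phi)=r+p+1$, it is enough to show that $H$ has
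multiplicity at least $w$ in $g\Phi$. If $H$ comes from $X$, then $w=1$, and either
$e\geq1$ or $H$ is $\omega_0$-invariant, as required.

Otherwise the $w$ lines belong to a single $Y_i$. The product of their equations
divides $O_i\cdot\omega$, so by Gauss's lemma $O_i\cdot\omega_0$ vanishes to order at
least $w-e$ along $H$. If $w-e\geq2$, then by Lemma \ref{lemD} at most $r_0+1$ lines of
$X$ have $\omega_0$-invariant reduction. The remaining reductions divide $g$, so
$|X|\leq r+1$, contrary to the hypothesis. Thus either $e\geq w$, or $e=w-1$ and $H$ is
$\omega_0$-invariant. Both cases give the claim.
\endproof

\section{Collinear points on curves}\label{secC}

From now on we regard $\A$ as a set of $d$ points in the dual plane. Then $n(a)$ is
the number of lines joining $a\in\A$ to the other points. In this section $\A$ is an
arbitrary set of $d$ complex points, and $v_a\in\C^3$ is any vector representing $a$.

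We use the following three results, all valid over $\C$.
\begin{itemize}
\item[(ST)] For $k\geq2$, the number of lines containing at least $k$ points of $\A$
is $O(d^2/k^3+d/k)$, see \cite{To}, \cite{Za}.
\item[(ES)] Let $\Gamma_1,\Gamma_2,\Gamma_3$ be irreducible plane curves of degree at
most $D$, not necessarily distinct, whose union is neither a line nor a cubic. There
are $O_D(d^{11/6})$ collinear triples of distinct points $a_i\in\A\cap\Gamma_i$, see
\cite[Section 6]{RSZ}.
\item[(PS)] Between $u$ points and $v$ distinct irreducible curves of degree at most
$D$ in $\C^2$ there are
$O_{D,\delta}\big(u^{\frac{k}{2k-1}+\delta}v^{\frac{2k-2}{2k-1}}+u+v\big)$ incidences,
where $k=D^2+1$ and $\delta>0$ is arbitrary, see \cite{SSZ}.
\end{itemize}

\begin{lem}\label{lemcone}
Let $\Gamma:F=0$ be an irreducible curve of degree $k$, where
$2\leq k\leq(\log d)^2$, and let $\lambda,\mu\in\C^*$. For $d$ large, the equation
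$v_c=\lambda v_a+\mu v_b$ has at most $d^{7/4}$ solutions with $a\in\A\cap\Gamma$ and
$b,c\in\A$.
\end{lem}

\proof
Let $V\subset\C^3$ be the cone $F=0$. Since $\Gamma$ is irreducible and not a line, no
directional derivative $\partial_tF$ with $t\neq0$ vanishes identically. In particular
the translates of $V$ are distinct. Moreover every line in $V$ passes through the
origin.

Put $x_c=v_c/\lambda$ and $y_b=-\mu v_b/\lambda$. Call $(b,c)$ an edge if
$x_c+y_b=v_a$ for some $a\in\A\cap\Gamma$, and suppose that there are more than
$d^{7/4}$ edges. By H\"older's inequality there are at least $d^{13/4}$ tuples
$(b_1,b_2,b,c)$ with $c$ adjacent to $b_1$, $b_2$ and $b$. So for some $b_1\neq b_2$
there are at least $d^{5/4}/2$ edges $(b,c)$ with $x_c$ on the curve
$(V-y_{b_1})\cap(V-y_{b_2})$, which has degree at most $k^2$. Some irreducible component
$Z$ of this curve accounts for at least $d^{5/4}/(2k^2)$ of these edges.

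Hence there are more than $k^3$ points $b$ having more than $k^3$ neighbours $c$ with
$x_c\in Z$. For each of them $Z+y_b\subset V$, by B\'ezout's theorem. The curve $Z+y_b$
contains two non-proportional vectors $v_a$, so $Z$ is not a line.

The set $\{y:Z+y\subset V\}$ is cut out by equations of degree at most $k$ and has more
than $k^3$ points. It therefore contains a curve. Let $t\neq0$ be tangent to this curve
at a smooth point $y$. Then both $F$ and $\partial_tF$ vanish on $Z+y$. But their common
zero set is a finite union of lines, a contradiction.
\endproof

\begin{lem}\label{lemfour}
Let $\Gamma$ be an irreducible curve of degree between $2$ and $D$. The number of lines
containing at least four points of $\A$, three of them on $\Gamma$, is $o(d^2)$ for $D$
fixed, uniformly in $\A$ and $\Gamma$.
\end{lem}

\proof
For a conic there is nothing to prove, and in degree at least four (ES) applies. Let
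$\Gamma$ be a cubic. We may discard its singular point. It suffices to show that there
are $o(d^2)$ collinear triples $(x,y,b)$ with $x\neq y$ in $\A\cap\Gamma$ and
$b\in\A\setminus\Gamma$.

For $b\notin\Gamma$, let $R_b$ be the correspondence of bidegree $(2,2)$ on the
normalization of $\Gamma$ which relates distinct points collinear with $b$. Given an
irreducible correspondence $Z$, call $(b,b')$ a {\it $Z$-pair} if $b,b'\notin\Gamma$,
$b\neq b'$, and $Z$ is a component of $R_{b'}\circ R_b$. Let $z=\phi(x)$ be a local
branch of such a component; it is not constant. For a $Z$-pair there is a branch
$y(x,b)$ of $R_b$ such that the moving line through $y(x,b)$ and $\phi(x)$ always
contains $b'$. So each $b$ has at most two partners $b'$.

We claim that the points $b$ having a partner are not Zariski dense in the plane.
Otherwise we can choose a partner $b'=g(b)$ holomorphically on a small open set, using
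the same branch $y(x,b)$ throughout. For $(x,y)$ in an open subset of
$\Gamma\times\Gamma$, the map $g$ then sends a piece of the line $xy$ into the line
$\phi(x)y$. Thus for every $y$ on an arc of $\Gamma$, it induces a non-constant local map
of the pencil of lines through $y$ to itself. Two such pencils show that $g$ has rank
two. As $g$ sends an open family of lines to lines, it is projective, by the local form
of the fundamental theorem of projective geometry. It fixes all points $y$ of the arc,
so it is the identity. This contradicts $b'\neq b$ and proves the claim.

The cubics and the components $Z$ vary in bounded families. Hence there is an absolute
constant $D_0$ such that, for each $Z$, the points $b$ having a partner lie on a curve of
degree at most $D_0$.

Remove from $\A\setminus\Gamma$, one curve at a time, the points on any irreducible curve
of degree at most $D_0$ which contains more than $d^{11/12}$ of the remaining points.
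There are at most $d^{1/12}$ steps, so by (ES) we lose $O(d^{23/12})$ triples. Let $B$ be
what is left. For every $Z$ there are now $O(d^{11/12})$ $Z$-pairs in $B\times B$.

Suppose that $\eta d^2$ triples $(x,y,b)$ with $b\in B$ remain, where $\eta>0$ is fixed.
By the Cauchy--Schwarz inequality there are at least $\eta^2d^3-O(d^2)$ pairs of triples
$(x,y,b)$, $(z,y,b')$ with $b\neq b'$. So there are $\gg d^3$ incidences between the at
most $d^2$ points $(x,z)$ and the components $Z$, each $Z$ being counted with multiplicity
the number of its pairs.

Apply a general affine coordinate to both factors. The components become irreducible
curves of bounded degree in $\C^2$, and at most nine of them have the same image. There
are $O(d^2/w)$ image curves with multiplicity between $w$ and $2w$. By (PS) their weighted
number of incidences is
$$O\big(d^{3+2\delta}(w/d)^{1/(2k-1)}+wd^2\big),$$
where $k$ is an absolute constant. Summing over the powers of two $w=O(d^{11/12})$, with
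$\delta$ small, we get $o(d^3)$. This is a contradiction.
\endproof

\section{Congruences and linear relations}\label{secL}

Now let the points of $\A$ have height at most $d^C$ over $K$. Implied constants may
depend on $K$ and $C$.

The {\it content} of a vector is the ideal generated by its coordinates. By the
finiteness of the class group and the unit theorem, we can choose the vectors
$v_a\in\OO_K^3$ with all conjugates of size $d^{O(1)}$ and with contents $\fc_a$ in a fixed
finite set. For $a\neq b$, write the content of $v_a\times v_b$ as $\fg(a,b)\fc_a\fc_b$.
Then $\fg(a,b)$ is an integral ideal of norm $d^{O(1)}$. It is divisible by $\fp^j$ exactly
when $a$ and $b$ have the same image in $\PP^2(\OO_K/\fp^j)$.

We use three standard counts. There are $O(B)$ integral ideals of norm at most $B$. An ideal
of norm $d^{O(1)}$ has $d^{o(1)}$ divisors. A fractional ideal has $(\log d)^{O(1)}$
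generators of logarithmic Weil height $O(\log d)$.

If $a,b,c$ are distinct and collinear, then $v_c=\lambda v_a+\mu v_b$ with
$\lambda,\mu\in K^*$. These numbers are ratios of $2\times2$ minors, and
$$(\lambda)=\frac{\fg(b,c)\fc_c}{\fg(a,b)\fc_a},\qquad
(\mu)=\frac{\fg(a,c)\fc_c}{\fg(a,b)\fc_b}.$$
This has the following consequence.
\begin{itemize}
\item[$(*)$] If $\fg(a,b)$, $\fg(a,c)$, $\fg(b,c)$ are required to lie in a given set $\G$,
then $(\lambda,\mu)$ takes at most $|\G|^3(\log d)^{O(1)}$ values.
\end{itemize}

Let $D$ be an integer with $2\leq D\leq(\log d)^2$. An irreducible curve is {\it $D$-heavy}
if it has degree at most $D$ and contains at least $d/D^3$ points of $\A$. Two such curves
share at most $D^2$ points, so for $d$ large there are at most $2D^3$ of them. Let $X_D$ be
the set of points of $\A$ on no $D$-heavy curve. Any curve of degree $D$ contains at most
$d/D^2$ points of $X_D$.

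A {\it class} is a fibre of a map $\A\to\PP^2(\OO_K/\fp^j)$ with $j\geq1$, taken together
with the pair $(\fp,j)$. Its {\it weight} is $\log N\fp$. Given $\beta$ with
$d^{-1/2}\leq\beta\leq D^{-2}$, call a class {\it small} if it has at most $\beta d$ elements,
and {\it large} otherwise. For $a\neq b$, the classes containing $a$ and $b$ have total weight
$\log N\fg(a,b)=O(\log d)$. Let $\kappa(a,b)$ be the total weight of the small ones among them.

\begin{lem}\label{lemS}
With this notation the following hold.
\begin{enumerate}
\item The large classes have total weight $O(\beta^{-2}\log d)$.
\item $\sum_{a\in X_D}\sum_{b\neq a}\kappa(a,b)=O(D^{-1}d^2\log d)$.
\item For a curve $\Gamma$ of degree at most $D$,
$$\sum_{a\in\A\setminus\Gamma}\ \sum_{b\in\A\cap\Gamma}\kappa(a,b)=O_D(\beta d^2\log d).$$
\end{enumerate}
\end{lem}

\proof
A large class contains at least $\beta^2d^2/2$ ordered pairs of distinct points, which gives (1).

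For the other claims, let $F$ be a form over $\OO_K$ with $F(v_a)\neq0$. If $a$ agrees modulo
$\fp^j$ with a zero of $F$ in $\A$, then $\fp^j$ divides $F(v_a)$. So the classes which contain
both $a$ and such a zero have total weight at most $\log|N(F(v_a))|$.

To prove (2), choose $s=\lfloor D^2/4\rfloor$ points $b_1,\dots,b_s\in\A$ independently and
uniformly. There are at least $2s$ monomials of degree $D$. By Siegel's lemma some nonzero form
$F$ of degree $D$ over $\OO_K$, with coefficients of size $d^{O(D)}$, vanishes at all the $b_i$.
Let $W(a)$ be the total weight of the small classes containing $a$ and some $b_i\neq a$. Then
$W(a)=O(D\log d)$ if $F(v_a)\neq0$. For the other points of $X_D$, at most $d/D^2$ in number, we
have $W(a)=O(s\log d)$. Thus
$$\sum_{a\in X_D}W(a)=O(Dd\log d).$$
A small class with $u$ elements other than $a$ contains some $b_i\neq a$ with probability at
least $su/(2d)$, since $s\beta\leq1$. So the expectation of $W(a)$ is at least
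$\frac{s}{2d}\sum_b\kappa(a,b)$, and (2) follows.

For (3), Cramer's rule shows that the space of forms of degree $D$ vanishing on $\A\cap\Gamma$ has
a basis over $\OO_K$ with coefficients of size $d^{O_D(1)}$. Some basis element is nonzero at a
given $a\notin\Gamma$. So the classes containing $a$ and meeting $\Gamma$ have total weight
$O_D(\log d)$, and each small one has at most $\beta d$ elements.
\endproof

\begin{lem}\label{lemG}
Given $\gamma,\eta>0$, there is a $D$ such that for $d$ large there is a set $\G$ of at most
$d^\gamma$ ideals with the following property. Apart from at most $\eta d^2$ exceptional pairs,
every pair $a\neq b$ either lies on a common $D$-heavy curve or has $\fg(a,b)\in\G$.
\end{lem}

\proof
By Lemma \ref{lemS} (2) and (3), the sum of $\kappa(a,b)$ over the pairs on no common $D$-heavy
curve is $(O(D^{-1})+O_D(\beta))d^2\log d$. Fix $D$ large and then $\beta$ small. Then all but
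$\eta d^2$ of these pairs have $\kappa(a,b)\leq\frac\gamma2\log d$.

Let $\mathfrak N$ be the product of the primes $\fp$ over all large classes. Its norm is
$d^{O(\beta^{-2})}$ by Lemma \ref{lemS} (1). For the pairs above, $\fg(a,b)$ is the product of a
divisor of $\mathfrak N$ and an ideal of norm at most $d^{\gamma/2}$. There are at most
$d^{\gamma/2+o(1)}$ such products.
\endproof

Call a line {\it long} if it contains at least $d^{3/4}$ points of $\A$, and {\it ordinary} if it
contains exactly two. There are $O(d^{1/4})$ long lines, so $O(d^{1/2})$ points lie on more than one.
By (ST), the number of pairs on lines which have more than $M$ points and are not long is
\begin{equation}\label{eqST}
O(d^2/M+d^{7/4}).
\end{equation}
Given $\Lambda\subset K^*\times K^*$, call a line {\it $\Lambda$-linear} if any three distinct points
$a,b,c$ of $\A$ on it satisfy $v_c=\lambda v_a+\mu v_b$ with $(\lambda,\mu)\in\Lambda$. Ordinary lines
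have this property trivially.

\begin{prop}\label{propL}
Consider a sequence of sets $\A$ as above, with $d\to\infty$ and $n(a)\leq(\frac12-\epsilon)d$ for all
$a\in\A$. There are sets $\Lambda$ of size $d^{o(1)}$ such that all but $o(d^2)$ pairs of points of $\A$
span a line which is long or $\Lambda$-linear.
\end{prop}

\proof
{\it Step 1: an irreducible curve of bounded degree, other than a line, contains $o(d)$ points of $\A$.}

Suppose that, along a subsequence, such a curve $\Gamma$ contains $\gg d$ points. Only $O(d^{1/4})$ of
them lie on long lines. Lines with at most three points account for at most $2n(a)$ of the points
$b\neq a$. So every $a$ is joined to at least $2\epsilon d-1$ points by lines with four or more points.
By \eqref{eqST} there are constants $M$ and $\delta>0$ such that at least $\delta d^2$ lines meet
$\A\cap\Gamma$ and contain between $4$ and $M$ points of $\A$.

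Apply Lemma \ref{lemG} with $\gamma=1/100$ and $\eta=\delta/2$. Discard those of our lines which contain
an exceptional pair, or a point of $\A$ on two $D$-heavy curves, or three points of $\A$ on one $D$-heavy
curve. A $D$-heavy line meets each of our lines only once. So by Lemma \ref{lemfour} there remain
$\gg d^2$ lines.

On each of them choose four points of $\A$, including one on $\Gamma$. The pairs among these four which
lie on a common $D$-heavy curve are disjoint. We may therefore name the points $a,a',b,b'$ so that
$$\fg(a,b),\ \fg(a,b'),\ \fg(a',b),\ \fg(a',b')\in\G.$$
Define $[xy]\in K^*$ by $v_x\times v_y=[xy]\,v_a\times v_b$. These four ideals, the four contents, and the
numbers $[ab']$, $[a'b]$, $[a'b']$ together take at most $d^{4\gamma+o(1)}$ values. They determine
$[aa'][bb']$ by the Pl\"ucker relation, and hence they determine the ideal $\fg(a,a')\fg(b,b')$. By the
divisor bound, all six ideals lie in one set of size at most $d^{5\gamma}$, independent of the line.

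By $(*)$ we obtain $\gg d^2$ solutions of at most $d^{16\gamma}$ equations of the type in Lemma
\ref{lemcone}. As $7/4+16\gamma<2$, this is a contradiction.

\smallskip
{\it Step 2.} Fix a small $\gamma>0$ and apply Lemma \ref{lemG} with $\eta=\gamma^3$. By Step 1, for $d$
large every $D$-heavy curve is a long line. By $(*)$ there is a set $\Lambda$ of size at most $d^{4\gamma}$
such that every line with at most $1/\gamma$ points and no exceptional pair is $\Lambda$-linear. The other
lines with at most $1/\gamma$ points carry at most $\gamma d^2$ pairs. By \eqref{eqST}, the remaining lines
which are not long carry $O(\gamma d^2+d^{7/4})$ pairs. Now let $\gamma$ tend to $0$ slowly enough with $d$.
\endproof

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{main}}

Suppose that there is a sequence of counterexamples with $d\to\infty$. By \eqref{eqD} they have
$m\leq mdr(f)+1<d/2$. Choose a minimal syzygy over $K$, divide the corresponding foliation by the
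greatest common divisor $g$ of its components, and delete from $\A$ the lines dividing $g$. The
degree drops by at least the number of deleted lines. More than half of the lines remain, so they are
not concurrent.

After adjusting $C$ and $\epsilon$, we may thus assume that the lines of $\A$ are invariant for a
primitive foliation over $K$ of degree $r$, with
\begin{equation}\label{eqH}
m\leq\max_a n(a)\leq r+1\leq\Big(\frac12-\epsilon\Big)d.
\end{equation}
Here the first inequality comes from a line missing a point of multiplicity $m$, and the second is
\eqref{eqn}. Pass to the dual plane and take a nonempty $\Lambda$ as in Proposition \ref{propL}.

\smallskip
{\it Step 1: labelling the points.}
An affine line in $K^3$ is {\it $T$-rich} if it contains at least $T$ of the vectors $v_a$. For
$T\geq d^{3/4}$ there are $O(d/T)$ such lines, and $O(d^{1/2})$ vectors lie on two of them.

Put $N=|\Lambda|(\log d)^{13}=d^{o(1)}$. The number of thresholds $d/N,d/N^2,\dots$ which exceed $d^{3/4}$
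tends to infinity. So there are two consecutive ones, $T\leq d/N$ and $T'=T/N\geq d^{3/4}$, such that only
$o(d)$ vectors lie on a $T'$-rich line but on no $T$-rich line. If $v_a$ lies on a $T$-rich line, choose one
and let the {\it label} of $a$ be its direction, a point of $\PP^2(K)$. Give all other points the label $0$.

Let us count the solutions of $v_c=\lambda v_a+\mu v_b$, with $(\lambda,\mu)\in\Lambda$, in which $v_a$ lies
on a $T$-rich line $R$ and the parallel to $R$ through $v_c$ is not $T'$-rich. That parallel is
$\lambda R+\mu v_b$. Hence the count is
$$O\big((d/T)\cdot d\cdot|\Lambda|\cdot T'\big)=o(d^2).$$
For all but $o(d)$ points $c$, a $T'$-rich line through $v_c$, if there is one, is unique and is $T$-rich.
If $a$ and $c$ have different labels, then one of the labels is nonzero. We conclude that only $o(d^2)$ pairs
with different labels span a $\Lambda$-linear line which is not ordinary.

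Consequently all but $o(d)$ points $a$ are {\it typical} in the following sense. The point $a$ lies on at most
one long line, and for all but $o(d)$ points $b$, uniformly in $a$, the line $ab$ is long, or ordinary, or
$\Lambda$-linear with $a$ and $b$ having the same label.

\smallskip
{\it Step 2: all typical points have the same label.}
For $a$ typical, let $E(a)$ be the set of points with the label of $a$. Let $L(a)$ be the set of points of
$\A$ on the long line through $a$, empty if there is none, and put $U(a)=E(a)\cup L(a)$.

Suppose that $a,a'$ are typical, have different labels, and are not on a common long line. All but $o(d)$
points outside $U(a)$ are joined to $a$ by ordinary lines. The points of $E(a)\cap L(a')$ give further lines
through $a$, all distinct. Therefore
$$n(a)\geq d-|U(a)|+|E(a)\cap L(a')|-o(d),$$
and symmetrically for $a'$. On the other hand
$$|U(a)\cap U(a')|\leq|E(a)\cap L(a')|+|E(a')\cap L(a)|+1.$$
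Adding, we get $n(a)+n(a')\geq2d-|U(a)\cup U(a')|-o(d)\geq d-o(d)$, contrary to \eqref{eqH}.

So any two typical points with different labels lie on a common long line. If such a pair exists, every other
typical point differs in label from one of its members, and so lies on the same line. This contradicts $m<d/2$.

\smallskip
{\it Step 3: the common label is $0$.}
Otherwise it is a point $q$. The $T$-rich lines of direction $q$ project into $O(d^{1/4})$ projective lines
through $q$, and these contain $d-o(d)$ points of $\A$. Return to the original plane and take the line dual to
$q$ as the line at infinity. Then $d-o(d)$ invariant lines form $O(d^{1/4})$ parallel classes of size less than
$d/2$. Lemma \ref{lemW} gives $r\geq d/2-o(d)$, a contradiction. Thus only $o(d)$ vectors lie on $T$-rich lines.

\smallskip
{\it Step 4: more than half of the points lie on no heavy curve.}
From now on let $D=\lfloor(\log d)^2\rfloor$ and $X=X_D$. There are $O((\log d)^6)$ $D$-heavy curves.

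Consider first those which are not lines. They meet the long lines in $o(d)$ points. Any other typical point $a$
on them is joined to at least $d/2$ points by $\Lambda$-linear lines which are not ordinary, by \eqref{eqH}. So $a$
occurs in at least $d/2$ relations $v_c=\lambda v_a+\mu v_b$ with $(\lambda,\mu)\in\Lambda$. By Lemma \ref{lemcone}
there are at most $d^{7/4+o(1)}$ such relations in all. Hence these curves contain $o(d)$ points of $\A$.

Let $\ell_1,\dots,\ell_t$ be the $D$-heavy lines, and let $Y$ be the set of points of $\A$ on them. Then
$|X|+|Y|=d-o(d)$. Consider the relations $v_c=\lambda v_a+\mu v_b$ in which $(\lambda,\mu)\in\Lambda$, $a\in\ell_i$,
$b\in\ell_j$, $i\neq j$, and $a$ has label $0$. Once $c,i,j,\lambda,\mu$ are fixed, $v_a$ lies in the intersection of
two non-parallel planes of $K^3$. So there are fewer than $T$ choices for $a$, and the number of these relations is
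at most
$$d\,t^2\,|\Lambda|\,T=o(d^2).$$

It follows that for all but $o(d)$ points $c$, only $o(d)$ points of $Y$ lie on a line through $c$ which is not one of
the $\ell_i$ and contains a second point of $Y\setminus\{c\}$. Indeed, take $c$ typical. The count above handles the
$\Lambda$-linear lines, and a long line other than the $\ell_i$ contains at most $t$ points of $Y$. For such $c$ we get
$$n(c)\geq|Y|-o(d)\ \text{ if }c\in X,\qquad
n(c)\geq|Y|-m-o(d)\ \text{ if }c\in Y.$$
If none of these points $c$ were in $X$, then $|Y|=d-o(d)$ and the second inequality would contradict \eqref{eqH}. So
the first inequality applies, and gives
\begin{equation}\label{eqX}
|X|\geq\Big(\frac12+\epsilon\Big)d-o(d).
\end{equation}

\smallskip
{\it Step 5: choosing a prime.}
By the prime ideal theorem, $K$ has $\gg d/\log d$ primes $\fp$ of degree one whose norm $p$ lies between $d/2$ and
$(1+\epsilon)d/2$. Apply Lemma \ref{lemS} with $\beta=D^{-2}$. By part (1), only $(\log d)^{O(1)}$ of these primes have
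a large class, and we discard them.

By part (2), $\sum_{a\in X}\sum_b\kappa(a,b)=O(d^2/\log d)$. The remaining primes have total weight $\gg d$. So on
average over them, $O(d/\log d)$ points of $X$ collide modulo $\fp$ with another point of $\A$.

If $a\notin\ell_i$ falls on $\ell_i$ modulo $\fp$, then $\fp$ divides the nonzero determinant formed by $v_a$ and the
vectors of two fixed points of $\A\cap\ell_i$. This happens for $O(1)$ of our primes. So the average number of such pairs
$(a,i)$ is $O(t\log d)$.

Choose $\fp$ for which both numbers are $o(d)$. Delete from $X$ and $Y$ the points just counted, and the points lying on
two of the $\ell_i$. In the original plane the lines $\ell_i$ become points $O_i$. The remaining $d-o(d)$ invariant lines
satisfy all the hypotheses of Proposition \ref{propF}, by \eqref{eqH} and \eqref{eqX}. Therefore
$$d-o(d)\leq r+p+1\leq\Big(1-\frac\epsilon2\Big)d.$$
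This contradiction proves the theorem. \qed

\subsection{Proof of Corollary \ref{corT}}

Theorem \ref{main} gives $mdr(f)=d-m$, so $m\geq(\frac12+\epsilon)d$ and $d-m<m-1$ for $d$ large. An arrangement $g=0$
with the same lattice has the same $d$ and $m$, and it has a syzygy of degree $d-m$. Now \eqref{eqD} forces
$mdr(g)=d-m$, which is (1).

For (2), let $m_P$ denote the multiplicity of an intersection point $P$, and let $O$ have multiplicity $m$. The exponents
are $(d-m,m-1)$, so Terao's factorization theorem gives
$$\sum_P(m_P-1)=(d-m)(m-1)+d-1=(m-1)+m(d-m).$$
The points on the $m$ lines through $O$ already contribute the right side. So there are no other intersection points, and
$O$ is modular. Supersolvability is a property of the lattice, and supersolvable arrangements are free and have aspherical
complement, see \cite{OT}. \qed

\subsection{Proof of Corollary \ref{corF}}

Suppose that there are $d>(2+\epsilon)r$ such lines, and let $f=0$ be their union. Their heights are at most $d^C$, and
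$mdr(f)\leq r<d/(2+\epsilon)$. The foliation is given by a primitive $\omega$ of positive degree, so it is not a pencil of
lines. Hence $O\cdot\omega\neq0$ for every point $O$, and $m\leq r+1$. For $r$ large we get $mdr(f)<d-m$, contrary to
Theorem \ref{main}. \qed

\end{document}
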